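\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Generalized Indirect Sum of Generalized Plateaued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The indirect sum is a basic tool for building bent and plateaued functions from smaller ones. In \cite{WF}, Wang and Fu extended it to generalized $p$-ary plateaued functions for every prime $p$. In this paper, we give a simpler proof of their theorem in its full generality. Firstly, we observe that its hypothesis is a linear relation among characters, and that one substitution turns this relation into the Walsh transform of the constructed function. No auxiliary character sum is introduced or evaluated. Secondly, we derive their four theorems on the spectral method, where the same substitution replaces an appeal to a structure theorem for generalized bent functions. In the end, we shorten their proof that the construction reaches outside the completed Generalized Maiorana-McFarland class.
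\end{abstract}

\section{Introduction}
Bent functions go back to Rothaus \cite{Rothaus} in the Boolean case and to Kumar \emph{et al.} \cite{Kumar} in odd characteristic. Zheng and Zhang \cite{Zheng} placed them in the larger class of plateaued functions, and Mesnager \emph{et al.} \cite{MTQ} studied plateaued functions with values in $\Z_{p^k}$. In \cite{WF}, Wang and Fu constructed many functions of this last kind. Their main construction is the generalized indirect sum \cite[Theorem 5]{WF}, which extends Carlet's indirect sum \cite{Carlet}. They used it to obtain non-weakly regular bent functions, vectorial plateaued functions and functions with pairwise disjoint spectra.

We recall how this theorem and its closest relatives have been proved. The proof in \cite{WF} splits the Walsh sum into the level sets of a map to $\F_p^t$, expands the indicator of each level set into $t$ character sums, applies the hypothesis, and evaluates $t$ further character sums. For Boolean functions, the formulas of Hod\v{z}i\'{c} \emph{et al.} \cite[Section 3.1]{HPW} and of Carlet and Tang \cite[Theorem 1]{CT} are also expansions in characters. In \cite[Theorem 3]{Li1}, Li \emph{et al.} treated by induction the Boolean case in which no variables are added. A second proof of that case \cite[Theorem 2]{Li2} is the shortest earlier argument that we know. It expands the outer function by the inverse Walsh transform, exchanges two sums, applies the hypothesis, and recovers the outer function by a second inversion. That argument can be adapted to the setting of \cite{WF}.

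In this paper, we show that the passage to a transform on $\F_p^t$ and back can be left out. The hypothesis is already a linear relation among the characters of $\F_p^t$. These characters are linearly independent, so we may replace them by any numbers, and one choice of numbers gives the theorem. The independence of characters also underlies the earlier proofs, but there it appears through explicit inversion formulas, which we do not need. Our step is a form of comparing coefficients. With a basis of a cyclotomic field in place of the characters, this is the known method for decomposing generalized bent and plateaued functions \cite{MTQ,Further,Tang}. We use this link to give direct proofs of the other principal results of \cite{WF}, its Theorems 1--4, as well. The theorems below are due to Wang and Fu, and our contribution is in the proofs.

Section II fixes the notation. Section III proves the main theorem. Section IV treats the spectral method, and Section V concludes the paper. The Appendix deals with the Generalized Maiorana-McFarland class. The proof in Section III uses nothing from Section IV or the Appendix.

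\section{Preliminaries}
Let $p$ be a prime and $\zeta_q=e^{2\pi\sqrt{-1}/q}$. We write $V_n$ for an $n$-dimensional $\F_p$-vector space with a non-degenerate inner product $\langle\cdot,\cdot\rangle$. On $\F_p^n$ this is the dot product, on $\F_{p^n}$ it is $Tr_1^n(ab)$, and on a product of spaces it is the sum of the inner products of the factors. For $f:V_n\to\Z_{p^k}$, the Walsh transform and its inverse are
\begin{equation}\label{walsh}
W_f(a)=\sum_{x\in V_n}\zeta_{p^k}^{f(x)}\zeta_p^{-\langle a,x\rangle},\qquad
\zeta_{p^k}^{f(x)}=p^{-n}\sum_{a\in V_n}W_f(a)\zeta_p^{\langle a,x\rangle}.
\end{equation}
The Walsh support of $f$ is $S_f=\{a:W_f(a)\neq0\}$. We call $f$ generalized $s$-plateaued if $|W_f(a)|=p^{\frac{n+s}{2}}$ on $S_f$, and generalized bent if this holds with $s=0$, in which case $S_f=V_n$. The word ``generalized'' is dropped when $k=1$.

The following notation is needed to state the theorems. Suppose that $n$ is even if $p=2$. Put $U_n=\{1\}$ if $p=2$, $U_n=\{\pm1\}$ if $p^n\equiv1\pmod4$, and $U_n=\{\pm\sqrt{-1}\}$ if $p^n\equiv3\pmod4$. The Walsh transform of a generalized bent function $f$ has a unique expression
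\begin{equation}\label{dual}
W_f(a)=\mu_f(a)\,p^{\frac n2}\zeta_{p^k}^{f^*(a)},\qquad \mu_f(a)\in U_n,\quad f^*(a)\in\Z_{p^k}
\end{equation}
(see \cite{MTQ}). The function $f^*$ is the dual of $f$, and $f$ is weakly regular if $\mu_f$ is constant.

We use two textbook facts.
\begin{itemize}
\item[(A)] The characters $\chi_c:j\mapsto\zeta_p^{-c\cdot j}$ of $\F_p^t$, where $c\in\F_p^t$, are linearly independent over $\mathbb{C}$ \cite[Chapter VI, Theorem 4.1]{Lang}.
\item[(B)] The numbers $\zeta_{p^t}^{c}$, $0\leq c<p^{t-1}$, are linearly independent over $\mathbb{Q}(\zeta_p)$, since $[\mathbb{Q}(\zeta_{p^t}):\mathbb{Q}(\zeta_p)]=p^{t-1}$. For odd $p$, the quadratic Gauss sum is a square root of $(-1)^{\frac{p-1}{2}}p$ in $\mathbb{Q}(\zeta_p)$ \cite[Chapters 6 and 13]{IR}. Hence $up^{\frac n2}\in\mathbb{Q}(\zeta_p)$ for all $u\in U_n$.
\end{itemize}
Only (A) is used for the main theorem.

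\section{Generalized indirect sum by one substitution}
In this section, we prove the main theorem. Let $k,t,r,m$ be positive integers, with $m$ even if $p=2$, and let $0\leq s\leq r$. For bent functions $g_0,\dots,g_t:V_m\to\F_p$, define $\sigma,\tau:V_m\to\F_p^t$ by
\begin{equation*}
\sigma=(g_0-g_1,\dots,g_0-g_t),\qquad \tau=(g_0^*-g_1^*,\dots,g_0^*-g_t^*).
\end{equation*}
The combination $(1-j_1-\dots-j_t)g_0+j_1g_1+\dots+j_tg_t$ in \cite{WF} is then $g_0-j\cdot\sigma$, and the same combination of the duals is $g_0^*-j\cdot\tau$.

\begin{theorem}[{\cite[Theorem 5]{WF}}]\label{main}
Suppose that for every $j\in\F_p^t$ the function $G_j=g_0-j\cdot\sigma$ is bent, that $G_j^*=g_0^*-j\cdot\tau$, and that the function $\mu_{G_j}$ does not depend on $j$. Let $f_c:V_r\to\Z_{p^k}$ $(c\in\F_p^t)$ be generalized $s$-plateaued, and let $g:\F_p^t\to\Z_{p^k}$ be arbitrary. Then
\begin{equation*}
F(x,y)=f_{\sigma(y)}(x)+p^{k-1}g_0(y)+g(\sigma(y))
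\end{equation*}
is a generalized $s$-plateaued function on $V_r\times V_m$, and
\begin{equation}\label{formula}
W_F(a,b)=W_{g_0}(b)\,\zeta_{p^k}^{g(\tau(b))}\,W_{f_{\tau(b)}}(a).
\end{equation}
\end{theorem}
\begin{proof}
Fix $(a,b)$. The hypothesis says that $W_{G_j}(b)=W_{g_0}(b)\zeta_p^{-j\cdot\tau(b)}$ for all $j$. As an identity between functions of $j$, this reads
\begin{equation}\label{relation}
\sum_{y\in V_m}\zeta_p^{g_0(y)-\langle b,y\rangle}\,\chi_{\sigma(y)}=W_{g_0}(b)\,\chi_{\tau(b)}.
\end{equation}
By (A), there is a linear map that sends each $\chi_c$ to the number $\zeta_{p^k}^{g(c)}W_{f_c}(a)$. Apply it to \eqref{relation}. The left side becomes the defining sum of $W_F(a,b)$, with the sum over $x$ taken first, and so we have \eqref{formula}. Since $|W_{g_0}(b)|=p^{\frac m2}$, it follows that $|W_F(a,b)|$ is $0$ or $p^{\frac{r+m+s}{2}}$.
\end{proof}

The support and the dual of $F$, on which the applications in \cite{WF} depend, can be read from \eqref{formula}.

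\begin{corollary}
In Theorem \ref{main}, $S_F=\{(a,b):a\in S_{f_{\tau(b)}}\}$. If $s=0$, and $r$ is even when $p=2$, then
\begin{equation*}
F^*(a,b)=f^*_{\tau(b)}(a)+p^{k-1}g_0^*(b)+g(\tau(b)),\qquad
\mu_F(a,b)=\mu_{g_0}(b)\,\mu_{f_{\tau(b)}}(a).
\end{equation*}
\end{corollary}

\begin{remark}
As in \cite{WF}, none of the functions has to be weakly regular. The statement in \cite{WF} also asks that $r+s$ be even when $p=2$ and $k=1$. This holds automatically, because the Walsh values of the $f_c$ are then integers. For $p=2$, $k=t=1$ and $g=0$, Theorem \ref{main} is Carlet's indirect sum \cite{Carlet}.
\end{remark}

\section{Generalized plateaued functions from the spectral method}
In this section, we prove Theorems 1--4 of \cite{WF}. Let $1\leq s<n$ and $N=n-s$, with $N$ even if $p=2$. An ordered subset of $\F_p^n$ of size $p^N$ is the same thing as an injective map $w:V_N\to\F_p^n$. Given such a map and functions $d:V_N\to\Z_{p^k}$ and $\mu:V_N\to U_N$, let
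\begin{equation*}
W(w(y))=p^{\frac{n+s}{2}}\mu(y)\zeta_{p^k}^{d(y)},\qquad W(a)=0\ \text{ for }a\notin w(V_N).
\end{equation*}
By Fourier inversion, a function $f:\F_p^n\to\Z_{p^k}$ has $W_f=W$ if and only if
\begin{equation}\label{inverse}
\zeta_{p^k}^{f(x)}=p^{-\frac N2}\sum_{y\in V_N}\mu(y)\zeta_{p^k}^{d(y)}\zeta_p^{x\cdot w(y)}\qquad\text{for all }x\in\F_p^n.
\end{equation}
Such an $f$ is generalized $s$-plateaued with support $w(V_N)$. This is the design principle of Hod\v{z}i\'{c} \emph{et al.} \cite{HPWZ}, which is also the starting point of \cite{WF}.

\subsection{Affine Walsh supports}
\begin{theorem}[{\cite[Theorem 1]{WF}}]\label{affine}
Let $V_N=\F_p^N$ and $w(y)=v+yM$, where $v\in\F_p^n$ and $M$ is an $N\times n$ matrix of rank $N$. Then $W$ is the Walsh transform of a generalized $s$-plateaued function $f$ if and only if $d=g^*$ and $\mu=\mu_g$ for some generalized bent function $g$. In that case $f(x)=g(xM^T)+p^{k-1}x\cdot v$.
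\end{theorem}
\begin{proof}
The right side of \eqref{inverse} is $\zeta_p^{x\cdot v}\gamma(xM^T)$, where $\gamma$ is the inverse transform of $p^{\frac N2}\mu\zeta_{p^k}^{d}$ on $\F_p^N$. The map $x\mapsto xM^T$ is onto. So \eqref{inverse} has a solution $f$ exactly when $\gamma=\zeta_{p^k}^{g}$ for some $g:\F_p^N\to\Z_{p^k}$, that is, when $W_g=p^{\frac N2}\mu\zeta_{p^k}^{d}$ for some $g$. The formula for $f$ is then \eqref{inverse}.
\end{proof}

\subsection{Walsh supports that need not be affine}
We first list three choices of a function $d$ and an $\F_p$-vector space $\mathcal{P}$ of functions $V_N\to\F_p$. In each of them, $A$ runs through all affine functions on $V_N$, and $\varphi$ through all $\F_p$-valued functions of the indicated arguments.
\begin{itemize}
\item[(i)] Let $N=2m$ and $V_N=\F_{p^m}\times\F_{p^m}$. Take a basis $\alpha_1,\dots,\alpha_m$ and a permutation $\pi$ of $\F_{p^m}$, and any $g:\F_{p^m}\to\Z_{p^k}$. Put $d=p^{k-1}Tr_1^m(\alpha_1y_1\pi(y_2))+g(y_2)$. Let $\mathcal{P}$ consist of the functions $Tr_1^m(\beta y_1\pi(y_2))+\varphi(y_2)+A$ with $\beta$ in the span of $\alpha_2,\dots,\alpha_m$.
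\item[(ii)] Let $t\geq2$, and let $g=\sum_{i=0}^{t-1}p^{t-1-i}g_i:V_N\to\Z_{p^t}$ be a weakly regular generalized bent function with base-$p$ digits $g_i$. For any $G:\F_p^{t-1}\to\Z_{p^k}$, put $d=p^{k-1}g_0+G(g_1,\dots,g_{t-1})$. Let $\mathcal{P}$ consist of the functions $\varphi(g_1,\dots,g_{t-1})+A$.
\item[(iii)] Let $k=1$, and let $g_1,\dots,g_m:V_N\to\F_p$ be such that all functions $h=g_1+\sum_{i\geq2}c_ig_i$ $(c_i\in\F_p)$ are bent, with $\mu_h$ equal to one and the same constant. Put $d=g_1$. Let $\mathcal{P}$ consist of the functions $\sum_{i\geq2}c_ig_i+A$.
\end{itemize}

\begin{theorem}[{\cite[Theorems 2--4]{WF}}]\label{nonaffine}
In each of the three cases, let $w:V_N\to\F_p^n$ be injective with all its coordinates in $\mathcal{P}$. Then $d+p^{k-1}x\cdot w$ is generalized bent for every $x\in\F_p^n$, and $f(x)=(d+p^{k-1}x\cdot w)^*(0)$ is generalized $s$-plateaued with support $w(V_N)$.
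\end{theorem}
\begin{proof}
It is enough to find $u\in U_N$ such that, for every $\psi\in\mathcal{P}$, the sum
\begin{equation*}
T(\psi)=\sum_{y\in V_N}\zeta_{p^k}^{d(y)}\zeta_p^{\psi(y)}
\end{equation*}
is $up^{\frac N2}$ times a power of $\zeta_{p^k}$. Indeed, $\mathcal{P}$ contains $x\cdot w$ and all linear functions. So $d+p^{k-1}x\cdot w$ is then generalized bent and $T(x\cdot w)=up^{\frac N2}\zeta_{p^k}^{f(x)}$, which is \eqref{inverse} with $\mu=u^{-1}$.

In case (iii), this is the hypothesis. In case (i), write $\psi=Tr_1^m(\beta y_1\pi(y_2)+ey_1)+\varphi(y_2)$ with $e\in\F_{p^m}$. The sum over $y_1$ vanishes unless $(\alpha_1+\beta)\pi(y_2)=-e$. Since $\alpha_1+\beta\neq0$, exactly one $y_2$ remains, and $u=1$ works.

In case (ii), let $u=\mu_g$. Write $g=p^{t-1}g_0+\sigma$ and $g^*=p^{t-1}\rho+\tau$, where $\sigma$ and $\tau$ take values in $C=\{0,\dots,p^{t-1}-1\}$. The digits of $\sigma$ are $g_1,\dots,g_{t-1}$. Hence there are $b\in V_N$ and $\Phi:C\to\Z_{p^k}$ with $d(y)+p^{k-1}\psi(y)=p^{k-1}(g_0(y)-\langle b,y\rangle)+\Phi(\sigma(y))$. For $W_g(b)$, formula \eqref{dual} reads
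\begin{equation*}
\sum_{y\in V_N}\zeta_p^{g_0(y)-\langle b,y\rangle}\,\zeta_{p^t}^{\sigma(y)}=up^{\frac N2}\zeta_p^{\rho(b)}\,\zeta_{p^t}^{\tau(b)}.
\end{equation*}
By (B), this is a relation over $\mathbb{Q}(\zeta_p)$ among the independent numbers $\zeta_{p^t}^{c}$, $c\in C$. Apply the $\mathbb{Q}(\zeta_p)$-linear map $\zeta_{p^t}^{c}\mapsto\zeta_{p^k}^{\Phi(c)}$. It gives $T(\psi)=up^{\frac N2}\zeta_p^{\rho(b)}\zeta_{p^k}^{\Phi(\tau(b))}$.
\end{proof}

\begin{remark}
Theorems 2, 3 and 4 of \cite{WF} fall under (i), (ii) and (iii), respectively. By their definitions, the columns of the support matrices there lie in $\mathcal{P}$. They form a map $w=(\theta,H\circ\theta+L)$, where $\theta:V_N\to\F_p^s$, $H:\F_p^s\to\F_p^N$, and $L:V_N\to\F_p^N$ is a linear bijection. This map is injective, because $w(y)$ determines $L(y)$. Cases (i) and (iii) follow the reasoning of \cite{WF}. For case (ii), \cite{WF} quotes \cite[Corollary 7]{MTQ}. The substitution above proves the required part of that result, by the idea of \cite{MTQ}.
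\end{remark}

\section{Conclusion}
We have given short proofs of the principal theorems of \cite{WF}.

(1) The generalized indirect sum, together with its Walsh transform, is the image of its hypothesis \eqref{relation} under one linear map.

(2) The same step, with a cyclotomic basis in place of the characters, supplies the structure result behind the spectral constructions. These then need only Fourier inversion and fact (B).

\appendix
Example 8 of \cite{WF} is the bent function $F(x,y)=f_{\sigma(y)}(x)+g_0(y)$ on $\F_{3^4}\times\F_{3^2}^2$, where
\begin{gather*}
f_0(x)=Tr_1^4(x^{34}+x^2),\qquad f_1(x)=Tr_1^4(x^2),\qquad f_2(x)=Tr_1^4(\xi x^2),\\
g_0(y)=Tr_1^2(y_1y_2^7),\qquad \sigma(y)=Tr_1^2((1-z)y_1y_2^7),
\end{gather*}
and $\xi$, $z$ are primitive elements of $\F_{3^4}$, $\F_{3^2}$. We give a shorter proof that $F$ is outside the completed Generalized Maiorana-McFarland class. As in \cite{WF}, we use the following consequence of \cite[Theorem 2]{CMP}: for a function $F$ in that class there is a vector $v\neq0$ whose second derivative $D_vD_vF$ vanishes identically. In characteristic $3$, this means that $F$ sums to zero on every line with direction $v$. Suppose that $v=(a,e)$ has this property. We show that $v=0$.

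Consider the line through $(x,0)$. Since $\sigma(0)=0$ and $\sigma(-e)=\sigma(e)$, the function $f_0(x)+f_c(x+a)+f_c(x-a)$ is constant, where $c=\sigma(e)$. The algebraic degree of $f_0$ is $4$ and that of $f_1,f_2$ is $2$, so $c=0$. Expanding $(x\pm a)^{34}=(x\pm a)(x^3\pm a^3)^2(x^{27}\pm a^{27})$, we find that
\begin{equation*}
Tr_1^4\big(a^{28}x^6+2a^{30}x^4+a^6x^{28}+2a^4x^{30}\big)
\end{equation*}
is constant. The cyclotomic coset of $6$ modulo $80$ is $\{6,18,54,2\}$, which contains none of $4,28,30$. Thus $x^6$ has coefficient $a^{28}$ in the reduced polynomial, and $a=0$.

Now $f_{\sigma(y)}+f_{\sigma(y+e)}+f_{\sigma(y-e)}$ is a constant function for each $y$. The functions $1,f_0,f_1,f_2$ are linearly independent over $\F_3$, by their degrees and because $\xi\notin\F_3$. So the three indices are equal, and $\sigma(y+e)=\sigma(y)$ for all $y$. Comparing the terms in $y_1$ gives $(y_2+e_2)^7=y_2^7$ for all $y_2$, so $e_2=0$. Then $Tr_1^2((1-z)e_1y_2^7)=0$ for all $y_2$, and $e_1=0$ because $y_2\mapsto y_2^7$ permutes $\F_{3^2}$. Hence $v=0$.

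\end{document}
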